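# The Andrews–Dixit–Yee theorem: three free parameters, a cubic analogue, and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Dixit and Yee proved that partitions in which every odd part is less than twice the smallest part are generated by $q\omega(q)$, and that those with distinct nonnegative parts are generated by $\nu(-q)$. We prove one identity with three free parameters that contains both theorems and their refinements by Andrews and Yee. It gives exact extensions to the trivariate mock theta functions of Li and Yang, a problem that Berndt, Dixit and Gupta had resolved only in part. We then prove analogues of both theorems for the modulus 3. Finally, for a broad class of smallest-part conditions, we determine all product formulas of this type that can occur. In particular, no analogue exists in this class for a modulus greater than 3.

Throughout, $0<|q|<1$ and $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$. We write $(x,y;q)_n=(x;q)_n(y;q)_n$ and $(x)_n=(x;q)_n$.

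## 1. Previously known results

Following Li and Yang [LY], put

$$
\omega(y,z;q)=\sum_{n\ge0}\frac{(yz)^nq^{2n^2+2n}}{(yq,zq;q^2)_{n+1}},\qquad
\nu(y,z;q)=\sum_{n\ge0}\frac{(yz)^nq^{n^2+n}}{(yq;q^2)_{n+1}}.
$$

Equivalent functions were introduced earlier by Choi [C]. At $y=z=1$ they are the third order mock theta functions $\omega(q)$ and $\nu(-q)$.

The main theorems of Andrews, Dixit and Yee [ADY, Theorems 3.1 and 4.1] are the case $z=1$ of

$$
\sum_{n\ge1}\frac{q^n}{(zq^n;q)_{n+1}(zq^{2n+2};q^2)_\infty}
=\sum_{N\ge0}\frac{z^Nq^{N+1}}{(q;q^2)_{N+1}}=q\,\omega(1,z;q), \tag{1}
$$

$$
\sum_{n\ge0}q^n(-zq^{n+1};q)_n(-zq^{2n+2};q^2)_\infty
=\sum_{N\ge0}\frac{z^Nq^{N^2+N}}{(q;q^2)_{N+1}}=\nu(1,z;q). \tag{2}
$$

Here $n$ is the smallest part and $z$ counts the remaining parts. The strongest later results I know are these.

- Andrews and Yee [AY] proved (1) and (2) for general $z$.
- Li and Yang [LY] proved (1) and (2) bijectively. They raised the problem of extending them to $\omega(y,z;q)$ and $\nu(y,z;q)$.
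- Wang and Ma [WM] replaced the factor $q^n$ on the left by a free power $y^n$. The right sides then become double sums.
- Berndt, Dixit and Gupta [BDG] gave what they describe as a partial resolution of the Li–Yang problem. Their extension of (1) involves a different trivariate function and a correction term. Their extension of (2) involves $\nu$ at two dependent arguments and an additional series. They note that an extension to $\omega(y,z;q)$ itself would reach the universal mock theta function $g_3$.
- Andrews, Dixit, Schultz and Yee [ADSY] studied an overpartition analogue. Its generating function is expressed through a ${}_3\phi_2$ series and a series of little $q$-Jacobi polynomials.

All of these results concern the modulus 2.

## 2. New results

### 2.1. One identity containing both theorems

**Theorem 1.** Let $a\notin\{1,q^{-1},q^{-2},\dots\}$, $|b|<1$ and $c\in\mathbb C$. Then

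$$
\sum_{n\ge0}q^n\,\frac{(q^{n+1},cq^n;q)_\infty\,(abq^{2n+1};q^2)_\infty}{(aq^n,bq^n;q)_\infty\,(cq^{2n};q^2)_\infty}
=\sum_{N\ge0}\frac{\prod_{j=1}^{N}(b-cq^{2j-1})}{(a;q^2)_{N+1}}. \tag{3}
$$

Common factors are understood to be cancelled. Thus $(cq^n;q)_\infty/(cq^{2n};q^2)_\infty$ means $(cq^n;q)_n(cq^{2n+1};q^2)_\infty$.

Identity (1) is the case $a=q$, $c=0$, and (2) is the case $a=q$, $b=0$. Leaving $a$ free answers the Li–Yang problem as described in [BDG, §1].

**Corollary A.** For $|yq|<1$ and $|zq|<1$,

$$
\sum_{n\ge1}q^n\,\frac{(q^n;q)_\infty(yzq^{2n+1};q^2)_\infty}{(yq^n,zq^n;q)_\infty}=q\,\omega(y,z;q), \tag{4}
$$

$$
\sum_{n\ge0}q^n\,\frac{(q^{n+1};q)_\infty}{(yq^{n+1};q)_\infty}\,(-yzq^{n+1};q)_n(-yzq^{2n+2};q^2)_\infty=\nu(y,z;q). \tag{5}
$$

The variables $y,z$ are independent and there is no correction term. At $y=1$ the left sides reduce term by term to those of (1) and (2). For general $y$ the summands are signed generating functions.

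Theorem 1 also covers both universal mock theta functions (see [GM]),

$$
g_3(x,q)=\sum_{n\ge0}\frac{q^{n(n+1)}}{(x,q/x;q)_{n+1}},\qquad
g_2(x,q)=\sum_{n\ge0}\frac{(-q;q)_n\,q^{n(n+1)/2}}{(x,q/x;q)_{n+1}}.
$$

**Corollary B.** For $|q|<|y|<|q|^{-1}$,

$$
q\,g_3(yq,q^2)=\sum_{n\ge1}\frac{q^n(q^n;q)_\infty(q^{2n+1};q^2)_\infty}{(yq^n,q^n/y;q)_\infty},
$$

$$
q\,g_2(yq,q^2)=\sum_{n\ge1}\frac{q^n(q^{2n};q)_\infty}{(yq^n,q^n/y;q)_\infty(-q^{2n-1};q^2)_\infty}.
$$

Taking $a=q$ and leaving both $b$ and $c$ free gives a partition theorem with no signs. Recall that in an overpartition the first occurrence of each part size may be overlined.

**Corollary C.** Consider nonempty overpartitions in which no part of the smallest size $s$ is overlined, and in which every non-overlined odd part and every overlined even part is less than $2s$. Those with $N+1$ parts, exactly $k$ of them overlined, have generating function

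$$
\begin{bmatrix}N\\k\end{bmatrix}_{q^2}\frac{q^{N+1+k(k+1)}}{(q;q^2)_{N+1}}. \tag{6}
$$

The whole class is generated by the second order mock theta function [M]

$$
A(q)=\sum_{N\ge0}\frac{q^{N+1}(-q^2;q^2)_N}{(q;q^2)_{N+1}}.
$$

The case $k=0$ of (6) is (1). The case $k=N$ is (2), after subtracting 1 from every part. So the two known theorems are the extreme cases of one formula. This class of overpartitions differs from that of [ADSY].

### 2.2. The modulus 3

**Theorem 2.** Under the hypotheses and the cancellation convention of Theorem 1,

$$
\sum_{n\ge0}q^n\,\frac{(q^{n+1},abq^{2n};q)_\infty}{(aq^n,bq^n;q)_\infty(abq^{3n};q^3)_\infty}
=\sum_{N\ge0}\frac{b^N}{(a;q^3)_{N+1}}, \tag{7}
$$

$$
\sum_{n\ge0}q^n\,\frac{(q^{n+1},cq^n;q)_\infty(acq^{3n+2};q^3)_\infty}{(aq^n,cq^{2n};q)_\infty}
=\sum_{N\ge0}\frac{(-c)^Nq^{N(3N+1)/2}}{(a;q^3)_{N+1}}. \tag{8}
$$

**Corollary D.** Write $s$ for the smallest part of a partition.

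1. Partitions into $N+1$ positive parts, each of which is less than $2s$ or lies in $\{3s-1,3s+2,3s+5,\dots\}$, have generating function $q^{N+1}/(q;q^3)_{N+1}$.
2. Partitions into $N+1$ distinct nonnegative parts, each of which is at most $2s$ or lies in $\{3s+4,3s+7,\dots\}$, have generating function $q^{3N(N+1)/2}/(q;q^3)_{N+1}$.
3. Partitions into positive parts in which $s$ occurs once, and every part exceeding $2s$ lies in $\{3s,3s+3,\dots\}$, have generating function $q\,g_3(q,q^3)$.

### 2.3. There are no further moduli

Ordinary partitions into $N+1$ parts are generated by $q^{N+1}/(q;q)_{N+1}$. So a smallest-part condition produces $q^{N+1}/(q;q^m)_{N+1}$ for each of $m=1,2,3$. We show that this list is complete in the following class.

A *linear rule* is a finite collection of families $B_j(s)$ of sets of nonnegative integers, together with signs $\varepsilon_j=\pm1$. Here $s\ge s_0$, where $s_0\in\{0,1\}$. For each $j$ there must be an integer $d_j\ge1$, a real number $\alpha_j\ge1$ and $\beta_j\in[\alpha_j,\infty]$ such that:

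> $B_j(s)$ differs, in a number of elements bounded independently of $s$, from the intersection of $[\alpha_js,\beta_js)$ with a residue class modulo $d_j$.

The residue class may depend on $s$, and $\beta_j=\infty$ means that there is no upper bound. Define $F_N(q)$ by

$$
\sum_{N\ge0}F_N(q)z^N=\sum_{s\ge s_0}q^s\prod_j\prod_{t\in B_j(s)}(1-\varepsilon_jzq^t)^{-\varepsilon_j}. \tag{9}
$$

Thus $F_N$ counts a part $s$ together with $N$ further parts taken from the sets $B_j(s)$. Parts from $B_j(s)$ may repeat if $\varepsilon_j=1$ and are distinct if $\varepsilon_j=-1$. The sets may overlap, so coloured parts are allowed. The conditions in (1), (2) and Corollary D are all linear rules.

**Theorem 3.** Let $k_1,k_2,\dots$ be positive integers. The following are equivalent.

(i) There are a linear rule and integers $e_N$ such that

$$
F_N(q)=\frac{q^{e_N}}{(1-q)(1-q^{k_1})\cdots(1-q^{k_N})}\qquad\text{for all }N\ge0.
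$$

(ii) There are an integer $r\ge1$ and $m\in\{1,2,3\}$ such that $k_i=r(mi+1)$ for all $i\ge1$.

In particular, a linear rule with $F_N=q^{e_N}/(q;q^m)_{N+1}$ for all $N$ exists if and only if $m\le3$. The factor $r$ is realized by a simple dilation.

### 2.4. Sources of ideas

The left side of (3) is a product times

$$
{}_4\phi_3\big(a,b,\sqrt c,-\sqrt c;\ c,\sqrt{abq},-\sqrt{abq};\ q,q\big).
$$

The terminating case of this series is Andrews' $q$-Watson sum [A]. Here it does not terminate. The quotient $(ab;q^3)_n/((q)_n(ab)_{2n})$ implicit in (7) is familiar from Bailey's work [B], and partitions similar to those in Corollary D occur in the smallest parts functions of Jennings-Shaffer [JS].

We prove Theorems 1 and 2 by telescoping and iteration, a standard method developed systematically in [CHM]. The proofs do not use (1) or (2).

## 3. Proofs of Theorems 1 and 2

In each of (3), (7) and (8), the $n$th summand on the left is $q^n(1+O(|q|^n))$, locally uniformly in the parameters. Both sides are holomorphic on the stated connected domain. We may therefore assume $|a|,|b|,|c|<1$, so that no denominator below vanishes.

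In each proof, $t_n$ denotes the summand on the left, $S=\sum_{n\ge0}t_n$, and $u=q^n$. We use the polynomial identity

$$
(X-Y)(1-Z)+(1-X)(1-YZ)=(1-Y)(1-XZ). \tag{E}
$$

Each proof introduces a sequence $G_n$. It has the factor $1-u$, and $t_n/u\to1$, so in all three cases

$$
G_0=0,\qquad \lim_{n\to\infty}G_n=1. \tag{10}
$$

### Proof of (3)

Let $t_n'$ be $t_n$ with $(a,c)$ replaced by $(aq^2,cq^2)$. Directly from the products,

$$
\frac{t_{n+1}}{t_n}=\frac{q(1-au)(1-bu)(1-cu^2)}{(1-qu)(1-cu)(1-abqu^2)},\qquad
\frac{t_n'}{t_n}=\frac{(1-au)(1-aqu)(1-cu^2)}{(1-cu)(1-cqu)(1-abqu^2)}.
$$

Put

$$
G_n=t_n\frac{(1-u)(1-acu^2)}{u(1-cu)},\qquad H_n=t_n\frac{(1-au)(1-cu^2)}{u(1-cu)}.
$$

Identity (E) with $(X,Y,Z)=(u,au,cu)$ gives $(1-a)t_n+G_n=H_n$. The two ratios give

$$
(b-cq)t_n'+G_{n+1}
=H_n\,\frac{u(b-cq)(1-aqu)+(1-bu)(1-acq^2u^2)}{(1-cqu)(1-abqu^2)}=H_n,
$$

where the last step is (E) with $(X,Y,Z)=(bu,cqu,aqu)$. Hence

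$$
(1-a)t_n-(b-cq)t_n'=G_{n+1}-G_n.
$$

Summing over $n$ and using (10),

$$
(1-a)S(a,b,c)=1+(b-cq)\,S(aq^2,b,cq^2).
$$

Iterating $M$ times gives

$$
S(a,b,c)=\sum_{N=0}^{M-1}\frac{\prod_{j=1}^N(b-cq^{2j-1})}{(a;q^2)_{N+1}}
+\frac{\prod_{j=1}^M(b-cq^{2j-1})}{(a;q^2)_M}\,S(aq^{2M},b,cq^{2M}).
$$

As $M\to\infty$, the last factor tends to $S(0,b,0)$. Its coefficient tends to 0 because $|b|<1$. This proves (3). ∎

### Proof of (7)

Let $t_n'$ be $t_n$ with $a$ replaced by $aq^3$. Then

$$
\frac{t_{n+1}}{t_n}=\frac{q(1-au)(1-bu)(1-abu^3)}{(1-qu)(abu^2)_2},\qquad
\frac{t_n'}{t_n}=\frac{(au)_3(1-abu^3)}{(abu^2)_3}.
$$

Put

$$
G_n=t_n\frac{(1-u)(1-a^2bu^3)}{u(1-abu^2)},\qquad H_n=t_n\frac{(1-au)(1-abu^3)}{u(1-abu^2)}.
$$

Identity (E) with $(X,Y,Z)=(u,au,abu^2)$ gives $(1-a)t_n+G_n=H_n$. Also

$$
bt_n'+G_{n+1}
=H_n\,\frac{bu(1-aqu)(1-aq^2u)+(1-bu)(1-a^2bq^3u^3)}{(1-abqu^2)(1-abq^2u^2)}=H_n,
$$

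by (E) with $(X,Y,Z)=(bu,abqu^2,aq^2u)$. Subtracting, summing and using (10), we get

$$
(1-a)S(a,b)=1+b\,S(aq^3,b).
$$

Iterating $M$ times gives the first $M$ terms on the right of (7), with remainder $b^MS(aq^{3M},b)/(a;q^3)_M$. The remainder tends to 0. ∎

### Proof of (8)

Let $t_n'$ be $t_n$ with $c$ replaced by $cq^3$. Then

$$
\frac{t_{n+1}}{t_n}=\frac{q(1-au)(cu^2)_2}{(1-qu)(1-cu)(1-acq^2u^3)},\qquad
\frac{t_n'}{t_n}=\frac{(cu^2)_3}{(cu)_3(1-acq^2u^3)}.
$$

Put

$$
G_n=t_n\frac{(1-u)(1-c^2qu^3)}{u\,(cu)_2},\qquad H_n=t_n\frac{(cu^2)_2}{u\,(cu)_2}.
$$

Identity (E) with $(X,Y,Z)=(u,cu^2,cqu)$ gives $t_n+G_n=H_n$. Also

$$
(a-cq^2)t_n'+G_{n+1}
=H_n\,\frac{u(a-cq^2)(1-cq^2u^2)+(1-au)(1-c^2q^4u^3)}{(1-cq^2u)(1-acq^2u^3)}=H_n,
$$

by (E) with $(X,Y,Z)=(au,cq^2u,cq^2u^2)$. As before, this gives

$$
S(a,c)=1+(a-cq^2)\,S(a,cq^3).
$$

Write $S(a,c)=\sum_N\gamma_Nc^N$. Comparing coefficients gives $(1-a)\gamma_0=1$ and $(1-aq^{3N})\gamma_N=-q^{3N-1}\gamma_{N-1}$ for $N\ge1$. Therefore $\gamma_N=(-1)^Nq^{N(3N+1)/2}/(a;q^3)_{N+1}$. ∎

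## 4. Proofs of the corollaries

We use one classical formula to identify the right sides. It is Jackson's transformation [GR, (III.4)] with one numerator parameter equal to the base. For $|a|,|b|,|Q|<1$,

$$
\sum_{N\ge0}\frac{\prod_{j=0}^{N-1}(b-xQ^j)}{(a;Q)_{N+1}}
=\sum_{n\ge0}\frac{Q^{n(n-1)/2}\prod_{j=1}^{n}(abQ^j-x)}{(a,b;Q)_{n+1}}. \tag{11}
$$

For $x=0$ the right side is $\sum_n(ab)^nQ^{n^2}/(a,b;Q)_{n+1}$. If $ab=Q$, it equals $g_3(a,Q)$ for $x=0$ and $g_2(a,Q)$ for $x=-Q$. The right side of (3) is the left side of (11) with $Q=q^2$ and $x=cq$.

**Corollary A.** Take $(a,b,c)=(yq,zq,0)$ in (3). By (11) the right side is $\omega(y,z;q)$. Multiplying by $q$ and replacing $n$ by $n-1$ gives (4). Taking $(a,b,c)=(yq,0,-yzq)$ gives (5) directly. ∎

**Corollary B.** Take $a=yq$ and $b=q/y$ in (3), first with $c=0$ and then with $c=-q$. Apply (11), multiply by $q$ and replace $n$ by $n-1$. In the second case use

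$$
(q^n,-q^n;q)_\infty(q^{2n+1};q^2)_\infty=(q^{2n};q)_\infty. \qquad ∎
$$

**Corollary C.** Take $(a,b,c)=(q,zq,-wq^2)$ in (3), multiply by $q$ and put $s=n+1$:

$$
\sum_{s\ge1}q^s\,\frac{(-wq^{s+1};q)_{s-1}(-wq^{2s+1};q^2)_\infty}{(zq^s;q)_{s+1}(zq^{2s+2};q^2)_\infty}
=\sum_{N\ge0}\frac{q^{N+1}\prod_{j=1}^N(z+wq^{2j})}{(q;q^2)_{N+1}}.
$$

The left side generates the stated overpartitions. Here $w$ marks overlined parts, and $z$ marks non-overlined parts other than one copy of $s$. By the finite $q$-binomial theorem, the coefficient of $z^{N-k}w^k$ on the right is (6). Setting $z=w=1$ gives $A(q)$. ∎

**Corollary D.** Take $(a,b)=(q,zq)$ in (7), multiply by $q$ and put $s=n+1$:

$$
\sum_{s\ge1}\frac{q^s}{(zq^s;q)_s(zq^{3s-1};q^3)_\infty}=\sum_{N\ge0}\frac{z^Nq^{N+1}}{(q;q^3)_{N+1}}.
$$

This is part 1. Setting $z=q$ and using (11) with $(a,b,x,Q)=(q,q^2,0,q^3)$ gives part 3. Part 2 is (8) with $(a,c)=(q,-zq)$:

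$$
\sum_{s\ge0}q^s(-zq^{s+1};q)_s(-zq^{3s+4};q^3)_\infty=\sum_{N\ge0}\frac{z^Nq^{3N(N+1)/2}}{(q;q^3)_{N+1}}. \qquad ∎
$$

## 5. Proof of Theorem 3

### (ii) implies (i)

For $r=1$, use ordinary partitions when $m=1$, identity (1) when $m=2$, and part 1 of Corollary D when $m=3$. Each has $s_0=1$ and $F_N=q^{N+1}/(q;q^m)_{N+1}$.

For general $r$, replace $B_j(s)$ by $\{rt:t\in B_j(\lceil s/r\rceil)\}$. This is again a linear rule, with the same $\alpha_j,\beta_j$ and with moduli $rd_j$. Group the $r$ values of $s$ that have the same $\lceil s/r\rceil$. The new generating function is then

$$
q^{1-r}\,\frac{1-q^r}{1-q}\,F_N(q^r)=\frac{q^{rN+1}}{(1-q)\prod_{i=1}^N(1-q^{r(mi+1)})}.
$$

### (i) implies (ii)

Attach to the rule the function

$$
P(u)=\sum_j\frac{u^{\alpha_j}-u^{\beta_j}}{d_j}, \tag{12}
$$

where the term $u^{\beta_j}$ is omitted if $\beta_j=\infty$. It is continuous and nonnegative on $[0,1]$ and real analytic on $(0,\infty)$. Since $\alpha_j\ge1$, we have $P(u)=O(u)$ as $u\to0^+$.

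We compute the moments of $P$, use them to determine $P$, and then apply a positivity condition.

**Step 1. For every $N\ge0$,**

$$
\int_0^1P(u)^N\,du=\frac{N!}{k_1\cdots k_N}. \tag{13}
$$

Fix $N$ and let $q\to1^-$ through real values. Put $\sigma_s=\sum_j\sum_{t\in B_j(s)}q^t$. Comparing each sum over a progression with an integral gives

$$
\sigma_s=\frac{P(q^s)}{\log(1/q)}+O(1),
$$

uniformly in $s$. So $(1-q)\sigma_s=P(q^s)+O(1-q)$.

Let $C_{N,s}$ be the coefficient of $z^N$ in the double product in (9). Consider the elementary and the complete symmetric functions of degree $N$ in the numbers $q^t$, indexed by the pairs $(j,t)$ with $t\in B_j(s)$. Both $C_{N,s}$ and $\sigma_s^N/N!$ lie between them.

These two symmetric functions agree for $N\le1$. For $N\ge2$, every monomial in their difference has a repeated variable, so the difference is at most $\sigma_s^{N-2}\sum_{j,t} q^{2t}\le\sigma_s^{N-1}$. Hence, uniformly in $s$,

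$$
(1-q)^NC_{N,s}=\frac{P(q^s)^N}{N!}+O(1-q).
$$

Multiply by $(1-q)q^s$ and sum over $s$. The main term is a Riemann sum, so

$$
\lim_{q\to1^-}(1-q)^{N+1}F_N(q)=\frac1{N!}\int_0^1P(u)^N\,du.
$$

By (i), this limit is $1/(k_1\cdots k_N)$. This proves (13).

In particular $P\not\equiv0$. Put $p=\max_{[0,1]}P$ and $f=P/p$. Since $f(0)=0$ and $f$ is analytic on $(0,\infty)$, the function $1-f$ has finitely many zeros in $[0,1]$, all in $(0,1]$. Let $m\ge1$ be the largest of their orders.

**Step 2. There is an integer $r\ge1$ with $k_N=r(mN+1)$ for all $N\ge1$. Moreover, $V=(1-f)^{1/m}$ preserves Lebesgue measure on $[0,1]$.**

Let $M_N=\int_0^1f^N$. Apply Laplace's method to $M_N$ and to $M_{N-1}-M_N=\int_0^1f^{N-1}(1-f)$. Suppose $1-f\sim\gamma|u-u_*|^\ell$ on one side of a zero $u_*$. That side contributes asymptotically

$$
\Gamma(1+1/\ell)(\gamma N)^{-1/\ell}\qquad\text{and}\qquad\frac1{\ell N}\,\Gamma(1+1/\ell)(\gamma N)^{-1/\ell}
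$$

to the two integrals, respectively. Away from the zeros the contributions are exponentially small. The zeros of order $m$ dominate, so $N(M_{N-1}-M_N)/M_N\to1/m$. By (13),

$$
k_N=\frac{N M_{N-1}}{p\,M_N}=\frac Np+\frac1{pm}+o(1). \tag{14}
$$

The $k_N$ are integers, so $1/p=\lim(k_{N+1}-k_N)$ is an integer. Then $r:=1/(pm)=\lim(k_N-N/p)$ is a positive integer, and $k_N=r(mN+1)$ for all large $N$.

By (14), $M_N/M_{N-1}=mN/(mN+1)$ for large $N$. Integration by parts shows that $K_N=\int_0^1(1-v^m)^N\,dv$ satisfies the same recurrence for all $N\ge1$. So there are $\lambda>0$ and $N_0$ such that $M_N=\lambda K_N$ for $N\ge N_0$.

Let $\varphi$ be continuous on $[0,1]$ and zero near 0. Approximating $\varphi(x)/x^{N_0}$ uniformly by polynomials gives

$$
\int_0^1\varphi(f(u))\,du=\lambda\int_0^1\varphi(1-v^m)\,dv.
$$

The zero set of $f$ has measure zero, by analyticity. Letting $\varphi$ increase to 1 on $(0,1]$ therefore gives $\lambda=1$. It follows that $f(u)$ and $1-v^m$ have the same distribution when $u$ and $v$ are uniform on $[0,1]$.

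Thus $V$ preserves measure. Also $M_N=K_N$ for every $N$, so the first equality in (14) gives $k_N=r(mN+1)$ for every $N\ge1$.

**Step 3. There is $\kappa\ge1$ such that $f(u)=1-(1-\kappa u)^m$.**

The function $V$ is continuous and $V(0)=1$. Every interval $I\subset[0,1]$ lies in $V^{-1}(V(I))$, so the interval $V(I)$ is at least as long as $I$. At any point of $(0,1]$ where $V>0$, the function $V$ is analytic, and hence $|V'|\ge1$ there.

Between two zeros of $V$ there would be a positive local maximum, which is now impossible. So $V$ has exactly one zero $u_0\in(0,1]$, and $1-f$ vanishes there to order $m$. The function $V$ decreases strictly on $[0,u_0]$ and increases strictly on $[u_0,1]$. Let $\xi:[0,1]\to[0,u_0]$ be the inverse of the decreasing branch.

*Case 1: $V(1)<1$.* For $V(1)<v<1$, the set $\{V\le v\}$ is $[\xi(v),1]$ and has measure $v$. So $\xi(v)=1-v$. Thus $f(u)=1-(1-u)^m$ on an interval, and by analyticity everywhere. Take $\kappa=1$.

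*Case 2: $V(1)=1$.* Let $\eta:[0,1]\to[u_0,1]$ be the inverse of the increasing branch. Measure preservation gives $\eta(v)-\xi(v)=v$. Therefore

$$
f(\xi(v))=f(\xi(v)+v)=1-v^m\qquad(0\le v\le1). \tag{15}
$$

We first show that $f$ is a polynomial. Since $V$ is analytic at 1 and $V'(1)\neq0$, the function $\eta$ extends analytically across $v=1$. So does $\xi(v)=\eta(v)-v$, and $\xi(1)=0$. The bound $f(u)=O(u)$ and (15) give $1-v^m=O(\xi(v))$ as $v\to1^-$, so $\xi'(1)\ne0$.

Inverting $\xi$ in (15) shows that $f$ agrees on some interval $[0,\delta)$ with a convergent power series. But $f$ is a finite linear combination of real powers of $u$. If a nonintegral power occurred, the least such power would make some derivative of $f$ unbounded near 0. So $f$ is a polynomial.

Let $D$ be its degree. Then $D\ge m$, because $1-f$ has a zero of order $m$. By (15), the polynomials

$$
f(X)+Y^m-1\qquad\text{and}\qquad f(X+Y)-f(X)
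$$

have infinitely many common zeros. By Bézout's theorem they have a nonconstant common factor, and hence so do their homogeneous parts of top degree.

If $D>m$, those parts are nonzero multiples of $X^D$ and $(X+Y)^D-X^D$, which are coprime. Hence $D=m$. Since $f(0)=0$, we get $1-f(u)=(1-u/u_0)^m$. Take $\kappa=1/u_0$.

**Step 4. We have $m\le3$.**

By (12), the sum of the coefficients in $P$ of all powers $u^\theta$ with $\theta\le2$ is

$$
\sum_{j:\ \alpha_j\le2<\beta_j}\frac1{d_j}\ \ge\ 0.
$$

Distinct powers of $u$ are linearly independent, so by Step 3 this sum equals $p\big(m\kappa-\binom m2\kappa^2\big)$. Hence $(m-1)\kappa\le2$. Since $\kappa\ge1$, we conclude that $m\le3$. Together with Step 2, this proves (ii). ∎

## References

[A] G. E. Andrews, On $q$-analogues of the Watson and Whipple summations, *SIAM J. Math. Anal.* 7 (1976), 332–336.

[ADSY] G. E. Andrews, A. Dixit, D. Schultz and A. J. Yee, Overpartitions related to the mock theta function $\omega(q)$, arXiv:1603.04352.

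[ADY] G. E. Andrews, A. Dixit and A. J. Yee, Partitions associated with the Ramanujan/Watson mock theta functions $\omega(q)$, $\nu(q)$ and $\phi(q)$, *Res. Number Theory* 1 (2015); arXiv:1502.06860.

[AY] G. E. Andrews and A. J. Yee, Some identities associated with mock theta functions $\omega(q)$ and $\nu(q)$, arXiv:1709.03213.

[B] W. N. Bailey, Some identities in combinatory analysis, *Proc. London Math. Soc.* (2) 49 (1947), 421–435.

[BDG] B. C. Berndt, A. Dixit and R. Gupta, Generalizations of the Andrews–Yee identities associated with the mock theta functions $\omega(q)$ and $\nu(q)$, arXiv:2101.11779.

[C] Y.-S. Choi, The basic bilateral hypergeometric series and the mock theta functions, *Ramanujan J.* 24 (2011), 345–386.

[CHM] W. Y. C. Chen, Q.-H. Hou and Y.-P. Mu, Nonterminating basic hypergeometric series and the $q$-Zeilberger algorithm, arXiv:math/0509281.

[GM] B. Gordon and R. J. McIntosh, A survey of classical mock theta functions, in *Partitions, $q$-Series, and Modular Forms*, Springer, 2012.

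[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[JS] C. Jennings-Shaffer, Exotic Bailey–Slater spt-functions III: Bailey pairs from groups B, F, G, and J, *Acta Arith.* 173 (2016).

[LY] F. Z. K. Li and J. Y. X. Yang, Combinatorial proofs for identities related to generalizations of the mock theta functions $\omega(q)$ and $\nu(q)$, arXiv:1802.00959.

[M] R. J. McIntosh, Second order mock theta functions, *Canad. Math. Bull.* 50 (2007), 284–290.

[WM] J. Wang and X. Ma, Further results on Andrews–Yee's two identities for mock theta functions $\omega(z;q)$ and $v(z;q)$, arXiv:1804.00777.
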